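# Kazama–Suzuki duality for all graded modules and all Levi subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that the Kazama–Suzuki coset construction for $(\mathfrak g,\mathfrak h)$ gives equivalences between categories of weight modules with finiteness conditions, at levels $k\ne0,-h^\vee$. We extend this to all root-lattice-graded weak modules at every non-critical level, and give a version at the critical level. We then replace $\mathfrak h$ by an arbitrary proper Levi subalgebra. For $k\ne0$ and $k+h^\vee\notin\mathbb Q_{\le0}$, we prove that the coset functor is exact and fully faithful and preserves submodule lattices.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be a complex simple Lie algebra with normalized form $B$, dual Coxeter number $h^\vee$, Cartan subalgebra $\mathfrak h$, simple roots $\alpha_1,\dots,\alpha_\ell$ and root lattice $Q$. Let $V$ be any nonzero quotient of the universal affine vertex algebra $V^k(\mathfrak g)$. Modules over vertex superalgebras are $\mathbb Z/2$-graded weak modules, and morphisms are even.

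Let $\mathfrak l\oplus\mathfrak n$ be a proper standard parabolic subalgebra. Let $F$ be the free fermion algebra on $\mathfrak m=\mathfrak n\oplus\mathfrak n^-$, with generators $\psi_x$ for $x\in\mathfrak m$. The affine algebra $\widehat{\mathfrak l}$ acts diagonally on $A=V\otimes F$. For a character $\mu$ of $\mathfrak l$ and an $\widehat{\mathfrak l}$-module $N$, put
$$N^\mu=\{x\in N: y_jx=\delta_{j,0}\,\mu(y)x\ \text{ for all } y\in\mathfrak l,\ j\ge0\}.$$
The Kazama–Suzuki coset [KS] and the coset functor are
$$C=A^0,\qquad \Omega_\mu(M)=(M\otimes F)^\mu .$$

Call a module *$\mathfrak l[t]$-finite* if $\mathfrak h$ acts semisimply and every vector lies in a finite-dimensional $\mathfrak l[t]$-submodule on which $t\mathfrak l[t]$ acts nilpotently. Let $\mathcal K_\mu$ be the category of $\mathfrak l[t]$-finite $V$-modules with weights in $\mu+Q$.

When $\mathfrak l=\mathfrak h$, the algebra $F$ is a tensor product of copies of the lattice superalgebra $V_{\mathbb Z}$, with currents $b^\beta$ indexed by the positive roots. The diagonal currents are
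$$H^h=h-\sum_{\beta>0}\beta(h)b^\beta\qquad(h\in\mathfrak h).$$
Both $V$ and $C$ are then $Q$-graded. We grade $V$ by weight, and $C$ by $\sum m_i\alpha_i$, where $m_i$ is the eigenvalue of $b_0^{\alpha_i}$. A *graded module* is a module with a compatible $Q$-grading, and morphisms preserve it. The grading need not come from zero modes.

For $k\neq-h^\vee$, the algebra $C$ contains Sato's currents
$$J^*_i=b^{\alpha_i}+\frac{H^{h_i}}{k+h^\vee},\qquad\text{where } B(h_i,\cdot)=\alpha_i .$$

### 1.2 Previous results

Sato [S] treats $\mathfrak l=\mathfrak h$ and $k\ne0,-h^\vee$, with $V$ universal or simple. This extends the $\mathfrak{sl}_2$ case, which goes back to Feigin–Semikhatov–Tipunin [FST]. He proves that $\Omega_\mu$ is an equivalence between categories of modules with three properties:

- the zero modes act semisimply;
- each weight space is a sum of finite-dimensional generalized $L_0$-eigenspaces;
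- $L_0$ is bounded below on each weight space.

Creutzig–Genra–Nakatsuka–Sato [CGNS] prove such equivalences for subregular W-algebras, together with isomorphisms of spaces of intertwining operators. Fasquel–Nakatsuka [FN] treat the orthosymplectic case. Creutzig–Dai–Song [CDS] obtain critical-level equivalences from a general theorem on torus orbifolds. All these results require the modules on the affine or subregular side to be sums of Heisenberg Fock modules.

For non-abelian $\mathfrak l$, the module category of the simple coset for $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ at positive integer level is described in [CKLSS]. Extension theory [CKM] relates $A$-modules to $C$-modules when suitable vertex tensor categories are known to exist. GKO cosets are used at irrational level in [CDN]. I know of no version of Sato's theorem for general Levi subalgebras at fractional levels.

### 1.3 New results

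**Theorem A.** *Let $\mathfrak l=\mathfrak h$.*

1. *Let $k\ne-h^\vee$; the value $k=0$ is allowed. There is an explicit equivalence $\Phi$ from the category of **all** graded $V$-modules to the category of **all** graded $C$-modules.*
2. *For $k\ne-h^\vee$ and $\mu\in\mathfrak h^*$, the functor $\Phi$ restricts to an equivalence between*
   - *$V$-modules on which $\mathfrak h$ acts locally finitely, with generalized weights in $\mu+Q$, and*
   - *$C$-modules on which each $J^*_{i,0}$ acts locally finitely, with eigenvalues in $\frac{(\mu,\alpha_i)}{k+h^\vee}+\mathbb Z$.*

   *On $\mathcal K_\mu$, which contains Sato's category, $\Phi\cong\Omega_\mu$.*
3. *Let $k=-h^\vee$. Graded $V$-modules are equivalent to framed $C$-modules (§3) on which $H^h_n=0$ for all $n<0$. Graded $V$-modules with locally nilpotent $t\mathfrak h[t]$-action are equivalent to graded $C$-modules on which $H^h_n=0$ for all $n\ne0$.*

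For example, the $V^k(\mathfrak g)$-modules induced from the trivial representation of $t^r\mathfrak g[t]$, $r\ge2$, are graded. Up to parity, every module is a quotient of a sum of them. Every $\Omega_\mu$ kills these modules, but Theorem A applies to them. The last sentence of (3) overlaps with [CDS] when the zero modes are semisimple with integral eigenvalues.

**Theorem B.** *Let $\mathfrak l$ be any proper standard Levi subalgebra and $\mu$ a character of $\mathfrak l$. Assume $k\ne0$ and $k+h^\vee\notin\mathbb Q_{\le0}$.*

1. *The functor $\Omega_\mu$ is exact and fully faithful on $\mathcal K_\mu$. For $M\in\mathcal K_\mu$, it maps the submodules of $M$ bijectively onto the $C$-submodules of $\Omega_\mu(M)$. Thus it is an equivalence onto a full subcategory of $C$-modules closed under subquotients and direct sums.*
2. *Every $V$-module $M$ has a submodule $M'\in\mathcal K_\mu$ with $\Omega_\mu(M')=\Omega_\mu(M)$. Hence $\mathcal K_\mu$ cannot be enlarged to a full subcategory closed under submodules on which $\Omega_\mu$ is still fully faithful.*
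3. *For $M\in\mathcal K_\mu$ and every $A$-module $N$, restriction gives*
$$\operatorname{Hom}_A(M\otimes F,N)\cong\operatorname{Hom}_C(\Omega_\mu(M),N^\mu).$$
*So the inverse of $\Omega_\mu$ is induction to $A$, followed by removal of the fermions.*

This covers all non-rational levels and all nonzero admissible levels, and uses no tensor structure on $V$-modules or $C$-modules.

**Corollary C.** *Under the hypotheses of Theorem B, the ideals of $C$ correspond bijectively to those of $V$. Let $r^\vee$ be the lacing number of $\mathfrak g$. For $V=V^k(\mathfrak g)$, the coset $C$ fails to be simple exactly when*
$$r^\vee(k+h^\vee)\in\mathbb Q_{>0}\setminus\{1/m:m\in\mathbb Z_{\ge1}\}.$$

For non-abelian $\mathfrak l$, I do not treat $k+h^\vee\in\mathbb Q_{\le0}$. The image in Theorem B is the class of all modules $N^\mu$ with $N$ an $A$-module; I do not describe it in terms of $C$ alone. No claim is made about tensor products.

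## 2. Standard facts

**(F)** If $F'$ is a free fermion algebra, then $M\mapsto M\otimes F'$ is an equivalence from $V$-modules to $V\otimes F'$-modules. The inverse takes the vectors killed by the fermionic annihilation modes. The same holds for graded modules.

**(H)** Let $p_a,q_a$ be operators on $X$ with $[p_a,q_b]=\delta_{ab}$ and $[p_a,p_b]=[q_a,q_b]=0$. Suppose each vector is killed by all but finitely many monomials in the $p_a$. Then $X=\mathbb C[q_a]\otimes\bigcap_a\ker p_a$ [K, §9.13].

**(S)** The submodule generated by a vector $x$ is spanned by the vectors $a_{(n)}x$ [LL, Prop. 4.5.6].

**(I)** Call $\mathcal Y:M^1\otimes M^2\to z^cM^3((z))$ an *intertwining map* if it satisfies the Jacobi identity. If $\mathcal Y(a,z)x=0$, then $\mathcal Y$ vanishes on the product of the submodules generated by $a$ and by $x$.

This is the argument of [DL, Prop. 11.9]. Locality gives $(w-z)^r\mathcal Y(a,z)Y(v,w)x=0$ for some $r$. The factor can be cancelled because the series is bounded below in $w$. So $\ker\mathcal Y(a,z)$ is a submodule. The iterate formula then handles the first variable.

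## 3. A duality that does not involve the level

The idea is to take coinvariants of the negative modes instead of invariants of the positive modes. The exponential in the proof below is a form of the twisted embedding in [S].

A *jet action* on a vertex superalgebra $U$ is a family of commuting even operators $D^i_n$ ($1\le i\le\ell$, $n\ge0$) which kill $\mathbf 1$ and satisfy the following conditions.

- The $D_0^i$ are diagonalizable with integer eigenvalues, giving $U=\bigoplus_{m\in\mathbb Z^\ell}U_m$.
- Each vector is killed by all but finitely many monomials in the $D^i_n$ with $n>0$.
- For all $a\in U$,
$$[D^i_n,Y(a,z)]=\sum_{j\ge0}\binom nj z^{n-j}\,Y(D^i_ja,z).\tag{1}$$

A *framed module* is a $\mathbb Z^\ell$-graded $U$-module with commuting even operators $D_n^i$ ($n<0$) of degree zero that satisfy (1). Morphisms preserve the grading and these operators. We often suppress the index $i$.

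For $\epsilon=\pm1$, let $F_\epsilon$ be the lattice superalgebra of $\mathbb Z^\ell$ with form $\epsilon\, m\cdot m'$. Normalize its currents by
$$b^i_0e^m=m_ie^m,\qquad [b^i_p,b^j_q]=\epsilon p\,\delta_{ij}\delta_{p+q,0}.$$
Its component of degree $m$ is $F_{\epsilon,m}=\mathbb C[b_{-n}:n>0]\,e^m$. Define
$$U^\epsilon=\{a\in U\otimes F_\epsilon:(D_n-b_n)a=0\ \text{ for all }n\ge0\}.$$
By (1), this is a vertex subalgebra. The operators $b_n$ with $n\ge0$ give it a jet action.

For a framed $U$-module $M$, define
$$\Phi_\epsilon M=\Big(\bigoplus_mM_m\otimes F_{\epsilon,m}\Big)\Big/\sum_{i,\ n<0}\operatorname{im}(D^i_n-b^i_n).$$
By (1), $U^\epsilon$ commutes with $D_n-b_n$, so it acts on $\Phi_\epsilon M$. The $b_n$ with $n<0$ descend to a framing. Since $F_{\epsilon,m}$ is free of rank one over $\mathbb C[b_{-n}]$, the map
$$M_m\to(\Phi_\epsilon M)_m,\qquad x\mapsto[x\otimes e^m]\tag{2}$$
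is bijective. It carries $D_n$ to $b_n$ for $n<0$.

**Theorem 3.1.** *There is an isomorphism $(U^\epsilon)^{-\epsilon}\cong U$ respecting jet actions, under which $\Phi_{-\epsilon}\Phi_\epsilon\cong\mathrm{id}$. The functor $\Phi_\epsilon$ is an equivalence between the categories of framed modules.*

*Proof.* Write $b'$ for the currents of $F_{-\epsilon}$, and put $c=b-b'$. The modes of $c$ commute with each other. The joint kernel of the $c_n$ with $n\ge0$ in $F_\epsilon\otimes F_{-\epsilon}$ is
$$R=\bigoplus_mR_m,\qquad R_m=\mathbb C[c_{-n}:n>0]\,u_m,$$
where $u_m$ is a nonzero multiple of the even vector $e^m\otimes e^m$.

The diagonal lattice is isotropic, so we can normalize the $u_m$ so that $u_0=\mathbf 1$ and
$$Y(u_m,z)u_{m'}=\exp\Big(\epsilon\sum_{n>0}\frac{m\cdot c_{-n}}nz^n\Big)u_{m+m'}.$$
Thus $R$ is a commutative vertex algebra. Its quotient by the ideal $\mathfrak c=\sum_{n>0} c_{-n}R$ is the group algebra of $\mathbb Z^\ell$, with zero derivation. Setting $c_{-n}=0$ and $u_m=1$ therefore defines a homomorphism $\pi:U\otimes R\to U$.

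The algebra $(U^\epsilon)^{-\epsilon}$ is the joint kernel of the $D_n-b_n$ with $n\ge0$ in $U\otimes R$. The equation for $n=0$ selects $\bigoplus U_m\otimes R_m$. For $n>0$, the operator $b_n$ acts on $R$ as $\epsilon n\,\partial/\partial c_{-n}$. Hence there is exactly one solution with constant term $a\otimes u_m$, for $a\in U_m$, namely
$$\tilde a=\exp\Big(\epsilon\sum_{i,\ n>0}\frac{D^i_n\otimes c^i_{-n}}n\Big)(a\otimes u_m).$$
This sum is finite. So $\pi$ restricts to an isomorphism $\tilde a\mapsto a$. It respects jet actions, because $b'_n\tilde a=b_n\tilde a=D_n\tilde a$ for $n\ge0$.

Next, $\Phi_{-\epsilon}\Phi_\epsilon M$ is the quotient of $\bigoplus M_m\otimes F_{\epsilon,m}\otimes F_{-\epsilon,m}$ by the images of $D_n-b_n$ and $c_n$ for $n<0$. By (2), the even map $x\mapsto[x\otimes u_m]$, $x\in M_m$, is a natural bijection that respects framings. For $a\in U_m$ and $x\in M_{m'}$, we have
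$$Y(\tilde a,z)(x\otimes u_{m'})\equiv Y(a,z)x\otimes u_{m+m'}\pmod{M\otimes\mathfrak c}.$$
So this bijection is a module isomorphism.

Applying the result to $(U^\epsilon,-\epsilon)$ shows that $\Phi_{-\epsilon}$ has a left quasi-inverse as well as the right quasi-inverse $\Phi_\epsilon$. Hence both functors are equivalences. ∎

Now suppose that $D_n=J_n$ for $n\ge0$, where the $J^i\in U$ satisfy $J^i(z)J^j(w)\sim\kappa_{ij}(z-w)^{-2}$. The matrix $\kappa$ may be singular. Then $U^\epsilon$ is the commutant of $H=J-b$. It contains
$$\tilde J=J+\epsilon\kappa b=H+(1+\epsilon\kappa)b .$$

**Corollary 3.2.** *Graded $U$-modules are equivalent to framed $U^\epsilon$-modules satisfying*
$$\tilde J_n=(1+\epsilon\kappa)D_n\qquad(n<0).\tag{3}$$
*If $1+\epsilon\kappa$ is invertible, the latter category is that of all graded $U^\epsilon$-modules.*

*Proof.* Graded $U$-modules are the same as framed modules with $D_n=J_n$ for $n<0$. For any framed $M$ and $n<0$, the bijection (2) identifies $\tilde J_n$ with $J_n+\epsilon\kappa D_n$. So (3) holds on $\Phi_\epsilon M$ exactly when $D_n=J_n$ on $M$.

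If $1+\epsilon\kappa$ is invertible, put $J^*=(1+\epsilon\kappa)^{-1}\tilde J=b+(1+\epsilon\kappa)^{-1}H$. For $n\ge0$, the mode $J^*_n$ acts on $U^\epsilon$ as $b_n$. So every graded $U^\epsilon$-module has exactly one framing satisfying (3), namely $D_n=J_n^*$. ∎

## 4. Proof of Theorem A

Write $F=F^\circ\otimes F_{+1}$, where $F_{+1}$ collects the fermions of the simple roots. Put $U=V\otimes F^\circ$, and identify $Q=\mathbb Z^\ell$ using the simple roots. With $\varpi_i$ the fundamental coweights, set
$$J^i=\varpi_i-\sum_{\beta>0\text{ not simple}}\beta(\varpi_i)\,b^\beta\in U.$$
The nonnegative modes of the $J^i$ form a jet action, and $H^i=J^i-b^i=H^{\varpi_i}$. Thus $C=U^{+1}$. The identity $\sum_{\beta>0}\beta(h)\beta(h')=h^\vee B(h,h')$ gives
$$(1+\kappa)_{ij}=(k+h^\vee)B(\varpi_i,\varpi_j).$$
Define $\Phi(M)=\Phi_{+1}(M\otimes F^\circ)$.

**Part (1).** This follows from (F) and Corollary 3.2. The inverse is $\Phi_{-1}$, followed by removal of $F^\circ$.

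**Part (2).** The inverse of the matrix $B(\varpi_i,\varpi_j)$ has entries $(\alpha_i,\alpha_j)$. So the currents $J^*$ of Corollary 3.2 are those of §1.1.

Let $Z^h$ be the endomorphism of $M$ equal to $h_0-\gamma(h)$ on $M_\gamma$. Under (2), the operator $J^*_{i,0}$ acts on $\Phi(M)_m$ as
$$m_i+\frac{Z^{h_i}\otimes1}{k+h^\vee}.$$

The first category in part (2) is the full subcategory of graded modules on which all $Z^h-\mu(h)$ are locally nilpotent. The second is the full subcategory of graded modules on which all $J^*_{i,0}-m_i-(\mu,\alpha_i)/(k+h^\vee)$ are locally nilpotent in each degree $m$. The displayed formula shows that these correspond.

For $M\in\mathcal K_\mu$, the module $\Phi(M)$ is the $H_0$-weight-$\mu$ subspace of $M\otimes F$ modulo the negative modes of $H$. By (H), $\Omega_\mu(M)$ maps isomorphically onto it.

**Part (3).** Here $1+\kappa=0$, so $\tilde J=H$, and $H$ is central in $C$. Condition (3) reads $H_n=0$ for $n<0$. This proves the first assertion.

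Let $X=\Phi(M)$ and $n>0$. Under (2), $H_n$ acts on $X$ as $J_n$. So all these $H_n$ are locally nilpotent on $X$ exactly when $t\mathfrak h[t]$ is locally nilpotent on $M$. Assume this holds.

Formula (1) with $a=H^j$ gives $[D^i_{-n},H^j_p]=n\delta_{ij}\delta_{np}$. By (H),
$$X=\mathbb C[D_{-n}]\otimes X',\qquad X'=\bigcap_{i,\ n>0}\ker H^i_n .$$
The space $X'$ is a graded $C$-module on which $H_n=0$ for $n\ne0$. By (1), it determines the action of $C$ on $X$, and each morphism between such spaces $X'$ extends uniquely to a framed morphism.

It remains to show that every such $X'$ occurs. We use Li's $\Delta$-operator method [Li]. On $X=\mathbb C[x^i_n:n>0]\otimes X'$, put $D^i_{-n}=x^i_n$ and $Y_X(a,z)=Y_{X'}(\Delta(z)a,z)$, where
$$\Delta(z)=\exp\Big(-\sum_{i,\ n>0}\mathcal D^i_n(z)\frac{\partial}{\partial x^i_n}\Big),\qquad
\mathcal D^i_n(z)=\sum_{j\ge0}\binom{-n}jz^{-n-j}D^i_j .$$
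For a given $a$ and a given polynomial, all sums are finite.

Formula (1) on $C$ gives $[\mathcal D_n(z),Y(a,w)]=Y(\mathcal D_n(z+w)a,w)$. Hence
$$\Delta(z)Y(a,w)=Y(\Delta(z+w)a,w)\Delta(z),\qquad\Delta(z)\mathbf 1=\mathbf 1.$$
Apply the Jacobi identity of $X'$ to $\Delta(z_1)a$ and $\Delta(z_2)a'$, and substitute $z_1=z_2+z_0$ in the iterate term. The result is the Jacobi identity for $X$.

The relation $[x^i_n,\Delta(z)]=\mathcal D^i_n(z)\Delta(z)$ gives (1). Finally, $H_{-n}=0$ and $H^i_n=-n\,\partial/\partial x^i_n$ on $X$ for $n>0$. So $X$ is the required framed module. ∎

## 5. Exactness and submodules

From now on, assume the hypotheses of Theorem B.

For a simple Lie algebra $\mathfrak a$, normalize the form so that the highest root $\theta$ has $(\theta,\theta)=2$. Let $h$ be its dual Coxeter number and $\{y^a\}$ an orthonormal basis. On a smooth $\widehat{\mathfrak a}$-module of level $s$, the Sugawara operator
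$$T=\sum_a\Big(y^a_0y^a_0+2\sum_{j>0}y^a_{-j}y^a_j\Big)$$
satisfies $[T,y_j]=-2(s+h)j\,y_j$.

Let $W^s(\nu)$ be the Weyl module induced from the finite-dimensional simple module $E(\nu)$. On its component of degree $d$,
$$T=c_\nu+2(s+h)d,\qquad c_\nu=(\nu,\nu+2\rho).\tag{4}$$

Write $\mathfrak l=\mathfrak z\oplus\bigoplus_i\mathfrak a_i$, with $\mathfrak z$ central and each $\mathfrak a_i$ simple. Let $B|_{\mathfrak a_i}$ be $I_i$ times the normalized form. The level of $\widehat{\mathfrak l}$ on $F$ is $\frac12\operatorname{tr}_{\mathfrak m}(\operatorname{ad}x\operatorname{ad}y)$. Thus $\widehat{\mathfrak a}_i$ has level $s_i=I_ik$ on $V$, and positive integer level $n_i=I_ih^\vee-h_i^\vee$ on $F$. Consequently
$$s_i+n_i+h_i^\vee=I_i(k+h^\vee)\notin\mathbb Q_{\le0}.\tag{5}$$
On $\mathfrak z$, the diagonal level $(k+h^\vee)B$ is nondegenerate.

The next lemma is essentially known; compare [CL, §8].

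**Lemma 5.1.**

(a) *Let $N$ be a smooth $\mathfrak a[t]$-finite module of level $s$, with $\tau=s+h\notin\mathbb Q_{\le0}$. Then $N=N^{\mathfrak a[t]}\oplus\mathfrak a[t^{-1}]N$.*

(b) *Let $N$ be a smooth $\mathfrak l[t]$-finite module at the diagonal level. There is a natural projection $P:N\to N^\mu$ whose kernel is the sum of the images of $y_{-j}-\delta_{j,0}\mu(y)$, for $y\in\mathfrak l$ and $j\ge0$. In particular, $N\mapsto N^\mu$ is exact.*

*Proof.* (a) Every vector lies in a quotient of a module with a finite filtration by Weyl modules. So $N$ is a sum of generalized $T$-eigenspaces $N[e]$, with each $e$ of the form (4).

The number $c_\nu+2\tau d$ vanishes only for $\nu=0$ and $d=0$. Hence $\mathfrak a$ acts trivially on $N[0]$, and $N[-2\tau j]=0$ for $j>0$. It follows that $N[0]=N^{\mathfrak a[t]}$, and that $\mathfrak a[t^{-1}]N\subset\bigoplus_{e\ne0}N[e]$. For the reverse inclusion, $T$ is invertible on the latter sum, and $TN\subset\mathfrak a[t^{-1}]N$.

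(b) Part (a) and (5) give a projection for each $\mathfrak a_i$. The weight decomposition and (H) give one for $\mathfrak z$. These projections commute, and $P$ is their product. ∎

The next argument is modelled on orbifold theory [DM].

**Lemma 5.2.** *Let $M\in\mathcal K_\mu$. Every $C$-submodule $X\subset\Omega_\mu(M)$ equals $\Omega_\mu(M')$ for some submodule $M'\subset M$.*

*Proof.* By (F), the $A$-submodule generated by $X$ has the form $M'\otimes F$. By (S), it suffices to prove that $P(a_{(n)}x)\in X$ for $a\in A$ and $x\in X$. We use induction on the conformal weight of $a$.

By Lemma 5.1(b), applied to $A$ and the zero character, we may assume that $a\in C$, or that $a=y_{-j}a'$ with $j\ge0$ and $a'$ homogeneous. The case $a\in C$ is clear.

If $j=0$, then $a_{(n)}x=(y_0-\mu(y))a'_{(n)}x\in\ker P$. If $j>0$, the formula for a normally ordered product gives
$$Y(a,z)x\equiv(-1)^{j-1}\mu(y)z^{-j}\,Y(a',z)x\pmod{\ker P}.$$
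Since $a'$ has smaller weight, the induction is complete. ∎

## 6. Non-vanishing

This section contains the main step of Theorem B.

**Proposition 6.1.** *If $0\ne M\in\mathcal K_\mu$, then $\Omega_\mu(M)\ne0$.*

We regard $M$ as a $V^k(\mathfrak g)$-module, and ignore parity.

Let $\mathcal P$ be the set of $\lambda\in\mathfrak h^*$ whose restriction $\lambda_i$ to each $\mathfrak a_i$ is dominant integral of level at most $n_i$. For $\lambda\in\mathcal P$, put
$$G(\lambda)=\pi_{\lambda|_{\mathfrak z}}\otimes\bigotimes_iL_{n_i}(\lambda_i).$$
Here $\pi_{\lambda|_{\mathfrak z}}$ is a Fock module of level $h^\vee B|_{\mathfrak z}$, and the other factors are simple integrable modules. By unitarity, $F$ is a direct sum of modules $G(\lambda)$. Its currents generate the vertex algebra $G(0)$. Define
$$\Sigma_\mu(M)=\{\lambda\in\mathcal P:(M\otimes G(\lambda))^\mu\ne0\},\qquad\Sigma=\Sigma_0(L_k(\mathfrak g)).$$

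Since $G(0)\subset F$, it suffices to prove $0\in\Sigma_\mu(M)$. We first find some element of $\Sigma_\mu(M)$ in the root lattice $Q_{\mathfrak l}$ of $\mathfrak l$. We then move it to $0$ by fusion.

### 6.1 Finding one invariant vector

**Lemma 6.2.** *Let $\mathfrak a$ be simple, let $n\ge1$ be an integer, and suppose $s+n+h\notin\mathbb Q_{\le0}$. Let $\nu$ be a dominant weight in the root lattice. Then there are a dominant weight $\lambda$ of level at most $n$ in the root lattice and an $\mathfrak a[t]$-invariant vector*
$$w=\sum_jv_j\otimes g_j\in W^s(\nu)\otimes L_n(\lambda),$$
*with the $g_j$ linearly independent, such that the $v_j$ generate $W^s(\nu)$.*

*Proof.* The level-$n$ alcove is a fundamental domain for the group generated by the Weyl group and translations by $n$ times the long roots. Let $\lambda$ be the representative of $-\nu$ in this alcove. Put $G=L_n(\lambda)=\bigoplus_{d\ge0}G_d$.

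Every weight $\eta$ of $G_d$ satisfies $|\eta|^2-2nd\le|\lambda|^2$, with equality on the affine Weyl orbit of the highest weight [K, Prop. 11.4]. So, for some $d_0$, there is a nonzero $\xi\in G_{d_0}^*$ of weight $\nu$, and
$$|\eta|^2\le|\nu|^2-2nm\quad\text{for every weight }\eta\text{ of }G^*_{d_0-m}.\tag{6}$$

Let $\mathfrak a=\mathfrak u^-\oplus\mathfrak t\oplus\mathfrak u^+$ be the triangular decomposition. Let $\mathfrak a[t^{-1}]$ act on $G^*=\bigoplus G_d^*$ by the dual action. By (6) and the dominance of $\nu$, both $\mathfrak u^+[t^{-1}]$ and $t^{-1}\mathfrak t[t^{-1}]$ kill $\xi$. Thus there is an $\mathfrak a[t^{-1}]$-homomorphism
$$\phi:W^s(\nu)=U(\mathfrak a[t^{-1}])\otimes_{U(\mathfrak a)}E(\nu)\to G^*$$
sending the highest weight vector to $\xi$. Its image is $U(\mathfrak u^-[t^{-1}])\xi$. So every weight $\eta$ of the image satisfies $\eta\le\nu$.

We claim that $\phi$ kills every proper graded submodule $I$. Otherwise, choose $m$ minimal with $\phi(I_m)\ne0$. We have $m\ge1$ because $I_0=0$. Choose an $\mathfrak a$-highest weight vector $v\in I_m$, of weight $\eta$, with $\phi(v)\ne0$.

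By minimality of $m$, we have $\phi(Tv)=c_\eta\phi(v)$. Then (4), (6) and $\eta\le\nu$ give
$$2(s+h)m=c_\eta-c_\nu=|\eta|^2-|\nu|^2+2(\eta-\nu,\rho)\le-2nm .$$
The number $c_\eta-c_\nu$ is rational. So $s+n+h\in\mathbb Q_{\le0}$, a contradiction. This proves the claim.

The functional $f(v\otimes g)=\phi(v)(g)$ is nonzero and kills $\mathfrak a[t^{-1}](W^s(\nu)\otimes G)$. By Lemma 5.1(a), $f(w)\ne0$ for some homogeneous invariant $w$. Write $w=\sum v_j\otimes g_j$ with homogeneous vectors and linearly independent $g_j$. The $v_j$ generate a graded submodule that is not killed by $\phi$. By the claim, it is all of $W^s(\nu)$. ∎

**Lemma 6.3.** $\Sigma_\mu(M)\cap Q_{\mathfrak l}\ne\emptyset$.

*Proof.* Let $e\in\mathfrak g$ be a root vector. Since $k\ne0$, the vector $e_{-1}\mathbf 1$ generates $V^k(\mathfrak g)$ as a module. By (I), $e(z)x\ne0$ for every nonzero $x\in M$. So the weights of $M$ are stable under adding roots, and $\mu$ is a weight.

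Take a nonzero $x$ of weight $\mu$. The finite-dimensional space $U(\mathfrak l[t])x$ contains a simple $\mathfrak l$-module killed by $t\mathfrak l[t]$. Its highest weight is $\mu+\nu$ with $\nu\in Q_{\mathfrak l}$. We obtain a nonzero homomorphism $\bigotimes_iW^{s_i}(\nu_i)\to M$, on whose image $y_j=\delta_{j,0}\mu(y)$ for $y\in\mathfrak z$ and $j\ge0$.

By (5), Lemma 6.2 gives $\lambda_i$ and $w_i$ for each factor. Put $\lambda=\sum\lambda_i\in Q_{\mathfrak l}$. The coefficients of $\bigotimes w_i$ generate $\bigotimes W^{s_i}(\nu_i)$. Hence $\bigotimes w_i$, tensored with the Fock vacuum, has nonzero image in $(M\otimes G(\lambda))^\mu$. ∎

### 6.2 Fusion

Write $\lambda''\in\lambda\times\lambda'$ if there is a nonzero intertwining map of $G(0)$-modules from $G(\lambda)\otimes G(\lambda')$ to $G(\lambda'')$. This holds whenever the $\mathfrak z$-weights add and the fusion coefficient for every $\mathfrak a_i$ is nonzero.

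For a simple factor at level $n$, we use Walton's formula, proved by Feingold–Fredenhagen [FF, §6]. For $\vartheta$, $\lambda$ and $\lambda+\gamma$ dominant of level at most $n$, it states
$$N_{\vartheta,\lambda}^{\lambda+\gamma}=\dim\Big\{v\in E(\vartheta)_\gamma:\ e_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}v=0\ \text{for all simple }\alpha,\ \ e_\theta^{\,n-(\lambda+\gamma,\theta)+1}v=0\Big\}.\tag{7}$$
Also, $N_{\lambda,\lambda'}^{(\lambda'')^*}$ is symmetric in $\lambda,\lambda',\lambda''$, where $*$ denotes the highest weight of the dual module.

**Lemma 6.4.** *If $\lambda\in\Sigma$, $\lambda'\in\Sigma_\mu(M)$ and $\lambda''\in\lambda\times\lambda'$, then $\lambda''\in\Sigma_\mu(M)$. In particular, $\Sigma$ is closed under fusion.*

*Proof.* Each $G(\lambda)$ is simple with endomorphism ring $\mathbb C$. So, for any $V^k(\mathfrak g)$-module $N$, the $V^k(\mathfrak g)\otimes G(0)$-submodules of $N\otimes G(\lambda)$ have the form $N'\otimes G(\lambda)$.

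By Lemma 5.1(b), a nonzero invariant in $L_k(\mathfrak g)\otimes G(\lambda)$ lifts to an invariant $a\in V^k(\mathfrak g)\otimes G(\lambda)$. Since $V^k(\mathfrak g)$ has a unique maximal submodule, $a$ generates this whole tensor product. A nonzero $x\in(M\otimes G(\lambda'))^\mu$ generates $M'\otimes G(\lambda')$ for some $M'\ne0$.

Let $\mathcal Y$ be a nonzero intertwining map for $\lambda''\in\lambda\times\lambda'$, and put $\mathcal Y'=Y_M\otimes\mathcal Y$. Since $\mathcal Y'(\mathbf 1\otimes g,z)=1\otimes\mathcal Y(g,z)$, fact (I) gives $\mathcal Y'(a,z)x\ne0$. Since $a$ is invariant, $\mathcal Y'(a,z)$ commutes with the diagonal currents. So the coefficients of $\mathcal Y'(a,z)x$ lie in $(M\otimes G(\lambda''))^\mu$. ∎

**Lemma 6.5.** *If $G(\lambda)$ occurs in $F$, then $\lambda\in\Sigma$.*

*Proof.* Let $F'$ be the sum of the isotypic components of $F$ with highest weight in $\Sigma$. It contains $\mathbf 1$. Restricting the vertex operators of $F$ to two simple summands and projecting to a third gives an intertwining map. So $F'$ is a subalgebra, by Lemma 6.4.

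Let $E\subset\mathfrak m$ be a simple $\mathfrak l$-submodule with basis $x_a$. The $\psi_{x_a}$ span the top of a simple summand of $F$. Let $x^a$ be the dual basis of a submodule of $\mathfrak m$ dual to $E$ under $B$. The vector
$$\sum_ax^a_{-1}\mathbf 1\otimes\psi_{x_a}$$
is $\mathfrak l[t]$-invariant, because $B(\mathfrak l,\mathfrak m)=0$. It is nonzero in $L_k(\mathfrak g)\otimes F$, because $k\ne0$. So $F'$ contains all generators of $F$, and $F'=F$. ∎

**Lemma 6.6.** *Every dominant root of a factor $\mathfrak a_i$ that lies in $\mathcal P$ belongs to $\Sigma$.*

*Proof.* We drop the index $i$.

*The highest root $\theta$.* Here $n\ge2$. Write $u_y$, for $y\in\mathfrak a$, for the top vectors of $G(\theta)$. The identity $\sum_a[[y,y^a],y^a]=2hy$ gives $y_1\sum_ay^a_{-1}u_{y^a}=(n+2h)u_y$. Therefore
$$\sum_ay^a_{-1}\mathbf 1\otimes u_{y^a}-\frac{s}{n+2h}\,\mathbf 1\otimes\sum_ay^a_{-1}u_{y^a}$$
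is invariant. It is nonzero in $L_k(\mathfrak g)\otimes G(\theta)$, because $k\neq0$.

*The highest short root $\theta_s$, when $\mathfrak a$ is not simply laced.* Fix a short simple root $\alpha$ of $\mathfrak a$. The algebra $\mathfrak a$ acts faithfully on $\mathfrak n$, since otherwise it would be an ideal of $\mathfrak g$. Choose a root $\beta$ of $\mathfrak n$ with $[e_{-\alpha},\mathfrak g_\beta]\ne0$.

Let $\mathfrak n'$ be the sum of the root spaces of $\mathfrak n$ of height at least that of $\beta$, and let $p=\dim\mathfrak n'$. This space is stable under the Borel subalgebra, but not under $e_{-\alpha}$. So $\bigwedge^p\mathfrak n'\subset\bigwedge^p\mathfrak n$ is a highest weight line whose weight $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle\ge1$.

The spaces $\bigwedge^p\mathfrak n$ and $\bigwedge^p\mathfrak n^-$ lie in $F$ in conformal weight $p/2$. They are killed by $t\mathfrak l[t]$, because $\mathfrak n$ and $\mathfrak n^-$ are isotropic. By Lemma 6.5, both $\lambda$ and $\lambda^*$ lie in $\Sigma$.

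Apply (7) with $\vartheta=\theta_s$ and $\gamma=0$. The nonzero weights of $E(\theta_s)$ are the short roots, each with multiplicity one. The dimension of its zero weight space is the number of short simple roots. The conditions in (7) for long roots and for $\alpha$ hold automatically. Each other short simple root imposes at most one linear condition. Hence, on the factor $\mathfrak a$,
$$N_{\lambda,\lambda^*}^{\theta_s}=N_{\theta_s,\lambda}^\lambda\ge1.$$
On the other factors, $\lambda$ and $\lambda^*$ fuse to $0$. Thus $\theta_s\in\lambda\times\lambda^*$, and Lemma 6.4 gives $\theta_s\in\Sigma$. ∎

### 6.3 Proof of Proposition 6.1

By Lemma 6.3, we can choose $\lambda\in\Sigma_\mu(M)\cap Q_{\mathfrak l}$ of minimal height. Suppose that $\lambda_i\ne0$ for some $i$. Then $\lambda_i>0$ in the dominance order.

Two dominant weights, one of which covers the other in this order, differ by a positive root [St, Cor. 2.7]. So $\lambda-\beta$ is dominant for some positive root $\beta$ of $\mathfrak a_i$. It lies in $\mathcal P$, because $(\beta,\theta)\ge0$.

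Let $\vartheta$ be the dominant root conjugate to $\beta$. We check that $\vartheta\in\mathcal P$. If $\beta$ is short, then $\vartheta$ has level $1$. If $\beta$ is long, which includes the simply laced case, then $\vartheta$ has level $2$. In that case $n_i\ge2$, because two points of the level-one alcove cannot differ by a long root. So $\vartheta\in\Sigma$, by Lemma 6.6.

A nonzero extremal vector $v\in E(\vartheta)_{-\beta}$ satisfies $e_\alpha^{p+1}v=0$ for every root $\alpha$ and every $p\ge\max(0,\langle\beta,\alpha^\vee\rangle)$. Since $\lambda$ and $\lambda-\beta$ both lie in $\mathcal P$, the vector $v$ satisfies all conditions in (7) with $\gamma=-\beta$. Hence $\lambda-\beta\in\vartheta\times\lambda$.

Lemma 6.4 now gives $\lambda-\beta\in\Sigma_\mu(M)$, contradicting minimality. So $\lambda=0$. ∎

## 7. Proofs of Theorem B and Corollary C

**Theorem B(1).** The category $\mathcal K_\mu$ is closed under subquotients and direct sums. By Lemma 5.1 and Proposition 6.1, $\Omega_\mu$ is exact on it and kills no nonzero object. So it is faithful and reflects isomorphisms.

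Let $M',M''$ be submodules of $M$ with $\Omega_\mu(M')\subset\Omega_\mu(M'')$. Then $\Omega_\mu$ kills $(M'+M'')/M''$, so $M'\subset M''$. Together with Lemma 5.2, this gives the bijection on submodules.

Let $f:\Omega_\mu(M_1)\to\Omega_\mu(M_2)$ be a $C$-homomorphism. By Lemma 5.2, its graph is $\Omega_\mu(\Gamma)$ for a submodule $\Gamma\subset M_1\oplus M_2$. The projection $\Gamma\to M_1$ becomes an isomorphism under $\Omega_\mu$, so it is an isomorphism. Thus $\Gamma$ is the graph of a morphism inducing $f$, and $\Omega_\mu$ is full.

The image is closed under submodules by Lemma 5.2, hence under quotients by exactness. It is closed under direct sums because $\Omega_\mu$ preserves them.

**Theorem B(2).** By (F), the $A$-submodule generated by $\Omega_\mu(M)$ has the form $M'\otimes F$. Clearly $\Omega_\mu(M')=\Omega_\mu(M)$. For $x\in\Omega_\mu(M)$, $a\in A$, $y\in\mathfrak l$ and $j\ge0$,
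$$y_j\,a_{(n)}x=\sum_{p=0}^j\binom jp(y_pa)_{(n+j-p)}x+\delta_{j,0}\,\mu(y)\,a_{(n)}x .$$

Fix $x$, $w$ and $n_0$. The vectors $a_{(n)}x$ with $\operatorname{wt}a\le w$ and $n\ge n_0$ span a finite-dimensional $\mathfrak l[t]$-module. The algebra $\mathfrak h$ acts semisimply on it, with weights in $\mu+Q$. The operator $y_j$ raises $n-\operatorname{wt}a$ by $j$, so $t\mathfrak l[t]$ acts nilpotently.

By (S), these spaces span $M'\otimes F$. The $\mathfrak l[t]$-submodule $M'\otimes\mathbf 1$ is isomorphic to $M'$. So $M'\in\mathcal K_\mu$.

**Theorem B(3).** By (F), $N=M_1\otimes F$ for some $V$-module $M_1$. Let $M_1'$ be the sum of all its submodules that lie in $\mathcal K_\mu$. By part (2), $N^\mu=\Omega_\mu(M_1')$. By (F) and part (1),
$$\operatorname{Hom}_A(M\otimes F,N)=\operatorname{Hom}_V(M,M_1')=\operatorname{Hom}_C(\Omega_\mu(M),N^\mu).\qquad∎$$

**Corollary C.** Both $V$ and $C$ are conformal, so their ideals are the submodules of their adjoint modules. Apply Theorem B(1) to $V\in\mathcal K_0$. The criterion then follows from the theorem of Gorelik–Kac [GK]: $V^k(\mathfrak g)$ fails to be simple exactly when $r^\vee(k+h^\vee)\in\mathbb Q_{\ge0}\setminus\{1/m:m\in\mathbb Z_{\ge1}\}$. ∎

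**Remark.** The hypothesis $k\ne0$ cannot be removed from Theorem B. Take
$$\mathfrak g=\mathfrak{sl}_4,\quad \mathfrak l=\mathfrak s(\mathfrak{gl}_2\oplus\mathfrak{gl}_2),\quad k=0,\quad \mu=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4\in Q.$$
The trivial module $\mathbb C$ lies in $\mathcal K_\mu$. The embedding $G(0)\subset F$ is conformal, since it is unitary and both algebras have central charge $4$. A nonzero vector in $F^\mu$ would therefore have conformal weight $(\mu,\mu)/8=1/2$. But $\mu$ is not a weight of $\mathfrak m$. Hence $\Omega_\mu(\mathbb C)=0$.

## References

- [CDN] T. Creutzig, G. Dhillon, S. Nakatsuka, *The Kazhdan–Lusztig category of W-algebras of simply-laced Lie algebras at irrational levels*, arXiv:2603.04667.
- [CDS] T. Creutzig, X. Dai, B. Song, *Feigin–Semikhatov duality at the critical level*, arXiv:2607.02155.
- [CGNS] T. Creutzig, N. Genra, S. Nakatsuka, R. Sato, *Correspondences of categories for subregular W-algebras and principal W-superalgebras*, arXiv:2104.00942.
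- [CKLSS] T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song, U. R. Suh, *Universal 2-parameter N=2 supersymmetric $W_\infty$-algebra*, arXiv:2604.20750.
- [CKM] T. Creutzig, S. Kanade, R. McRae, *Tensor categories for vertex operator superalgebra extensions*, arXiv:1705.05017.
- [CL] T. Creutzig, A. Linshaw, *Cosets of affine vertex algebras inside larger structures*, J. Algebra 517 (2019).
- [DL] C. Dong, J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Birkhäuser, 1993.
- [DM] C. Dong, G. Mason, *On quantum Galois theory*, Duke Math. J. 86 (1997).
- [FF] A. Feingold, S. Fredenhagen, *A new perspective on the Frenkel–Zhu fusion rule theorem*, arXiv:0710.1620.
- [FN] J. Fasquel, S. Nakatsuka, *Orthosymplectic Feigin–Semikhatov duality*, arXiv:2307.14574.
- [FST] B. Feigin, A. Semikhatov, I. Tipunin, *Equivalence between chain categories of representations of affine sl(2) and N=2 superconformal algebras*, arXiv:hep-th/9701043.
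- [GK] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007).
- [K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge, 1990.
- [KS] Y. Kazama, H. Suzuki, *New N=2 superconformal field theories and superstring compactification*, Nucl. Phys. B 321 (1989).
- [Li] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997).
- [LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Birkhäuser, 2004.
- [S] R. Sato, *Kazama–Suzuki coset construction and its inverse*, arXiv:1907.02377.
- [St] J. Stembridge, *The partial order of dominant weights*, Adv. Math. 136 (1998).
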